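\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[KdV Waves and a Single Time Series]{Uniqueness and Non-Uniqueness for the Korteweg--de Vries Equation with Data on a Single Time-Like Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide whether a smooth square integrable solution of the Korteweg--de Vries equation is determined by its values on a line $x=vt$, $v>0$, as it is for the linearized equation. For small solutions this is true, and every smooth function with small $H^{1/3}$ norm occurs as such a trace. In general it is false: there are open sets of initial data, of arbitrarily large mass, whose solutions agree on the entire line with solutions of arbitrarily small mass.
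\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the question whether a solution of the Korteweg--de Vries (KdV) equation can be recovered from the record of a single wave gauge.

To be precise, consider
\begin{equation}\label{kdv}
u_t-6uu_x+u_{xxx}=0,\qquad u(\,\cdot\,,0)=u_0\in H^\infty:=\bigcap_{n}H^n(\R),
\end{equation}
with real initial data. Fix a speed $v>0$ and call
\begin{equation}\label{signal}
g(t)=u(vt,t),\qquad t\in\R,
\end{equation}
the \emph{signal} of $u$. By Galilean invariance, this is the same as observing at the fixed point $x=0$ a solution which tends to the constant background $v/6$. We refer to $\int u^2dx$ as the \emph{mass}. The inverse problem is to decide which functions are signals, and whether $g$ determines $u$.

Waves are usually measured as time series, and it is common practice to extract solitons from such a series by applying the scattering transform to an approximate equation in which $x$ and $t$ have changed roles (\cite{O,TBWW}). For the exact equation the linear case is well understood. The map $u_0\mapsto g$ is then an isomorphism from $L^2$ onto $H^{1/3}$, which is a form of the sharp local smoothing identity of \cite{KPV}. Observation of linear dispersive equations from points and line segments is studied in \cite{JK,Li,WW}, and it is also a theme of the theory of Heisenberg uniqueness pairs \cite{HM}. In the nonlinear case, uniqueness theorems use data on an open subset of the plane \cite{SS}, or support or decay conditions at two different times \cite{EKPV,Z} (see also \cite{KR} for Schr\"odinger equations). In the theory of the half-line problem \cite{BSZ,CK} the trace is prescribed together with initial data.

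However, none of these results tells whether the trace alone determines a solution of \eqref{kdv}, and we are not aware of an earlier treatment of this question. The equation is of third order in $x$, so two of the three Cauchy data on the line are missing. We will show that the answer depends on the size of the solution:
\begin{itemize}
\item A solution of small mass is determined by its signal among solutions of small mass, and $\|g\|_{H^{1/3}}$ is comparable to $\|u_0\|_{L^2}$. \emph{Every} $g\in H^\infty$ with small $H^{1/3}$ norm is the signal of such a solution (Theorem~\ref{thm:small}).
\item For every $N\ge1$ and $\eta>0$ there is a $2N$-soliton with the following property. \emph{Every} solution which starts close to it in $H^3$ has exactly the same signal, for all $t\in\R$, as another solution whose $L^2$ norm is at most $\eta$ (Theorem~\ref{thm:main}).
\end{itemize}
In particular, neither the mass nor the solitons can be read off from the signal, and this failure is stable under perturbations of the data.

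For the first result we treat $x$ as the evolution variable, an idea that goes back to Kirchg\"assner \cite{Ki}. The cut-off and the exponential weight are borrowed from center manifold theory \cite{VI}, and the flux of mass through the line supplies a bound for all $x$. For the second result we use reflectionless solutions of the Gel'fand--Levitan--Marchenko equation whose speeds cluster around $v$. Solitons of nearly equal speed repel each other at a large distance (\cite{LV,Mi}), so the gauge can stay between them forever. It then records a small signal, which by the first result also belongs to a small solution.

Two questions are left open. First, we do not treat $v=0$, where our estimates degenerate at low frequencies. (For $v<0$ uniqueness already fails for the linear equation.) Second, we do not find the largest mass up to which uniqueness holds.

The paper is organized as follows. Section~\ref{sec:lin} introduces the function spaces and factors the linear part of the equation. In Section~\ref{sec:dir} we derive the properties of signals. Section~\ref{sec:side} deals with the evolution in $x$; the estimates for higher derivatives are postponed to Appendix~\ref{app}. The inverse problem for small signals is solved in Section~\ref{sec:inv}, and Section~\ref{sec:non} contains the non-uniqueness theorem.

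\section{The linear part of the equation}\label{sec:lin}

All functions are real-valued. Recall from \cite{BS} that \eqref{kdv} has a unique solution $u\in C^\infty(\R;H^\infty)$; the word \emph{solution} will always refer to this class. The mass is conserved, $\sup_t\|u(\,\cdot\,,t)\|_{H^n}$ is bounded in terms of $\|u_0\|_{H^n}$, and $u_0\mapsto u$ is continuous from $H^3$ to $C([-T,T];H^3)$ for every $T$.

The scaling $u\mapsto\lambda^2u(\lambda x,\lambda^3t)$ replaces $v$ by $\lambda^2v$. Hence we assume $v=4$ from now on and work with $q(x,t)=u(x+4t,t)$, so that
\begin{equation}\label{eq}
q_{xxx}-4q_x+q_t=3(q^2)_x,\qquad g(t)=q(0,t).
\end{equation}
We write $q(x)$ for the function $t\mapsto q(x,t)$, and $\pa$ for $\pa_x$.

Let $\omega$ be the Fourier variable dual to $t$ and let $k=k(\omega)$ be the real root of $k^3+4k=\omega$. Denote by $K$ the Fourier multiplier with symbol $k(\omega)$. Since $k$ is odd, $\I K$ preserves real functions. Introduce the spaces
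\[
\cH_s=H^{s/3}(\R_t),\qquad \|f\|_s=\|(4+3K^2)^{s/2}f\|_{L^2}.
\]
If the right-hand side of \eqref{eq} is dropped, then $\hat g(\omega)=\hat u_0(k)/(4+3k^2)$, and hence $\|g\|_1=\|u_0\|_{L^2}$. This is the linear result quoted in the introduction.

We will use the following standard facts (see \cite{RS}). One has $\cH_1\subset L^p$ for $2\le p\le6$ and $\cH_2\subset L^\infty$. Multiplication by the indicator function of a half-line is bounded on $\cH_1$. Furthermore,
\begin{equation}\label{prod}
\|fh\|_s\le C\|f\|_{s_1}\|h\|_{s_2}\quad\text{if } s\le\min(s_1,s_2),\ s<s_1+s_2-\tfrac32,\ s_1+s_2>0.
\end{equation}
In particular,
\begin{equation}\label{prod2}
\|fh\|_{s-2/3}\le C\|f\|_s\|h\|_s,\qquad s\ge1.
\end{equation}
By $L^p_u(\cH_s)$ we denote the functions $F\colon\R\to\cH_s$ whose $L^p$ norms over unit intervals are bounded, and by $C_b(\cH_s)$ the bounded continuous ones.

The linear part of \eqref{eq} factors as
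\begin{equation}\label{factor}
\pa^3-4\pa+\pa_t=P\,(\pa-\I K),\qquad P=\pa^2+\I K\pa-K^2-4.
\end{equation}
Set $\beta=(4+\frac34k^2)^{1/2}$. For $x\neq0$ let $\Gamma(x)$ be the multiplier with symbol
\[
\frac32\Bigl(\sign x+\frac{\I k}{2\beta}\Bigr)\E^{-\I kx/2-\beta|x|},
\]
let $\Gamma'(x)$ be its pointwise derivative, and put
\[
(\cN F)(x)=\int_\R\Gamma(x-y)F(y)\,dy.
\]

\begin{lemma}\label{lem:N}
Let $s\in\R$ and $0\le\theta<1$.
\begin{enumerate}[\rm(i)]
\item We have
\begin{equation}\label{kernel}
\|\Gamma(x)f\|_{s+\theta}+\|\Gamma'(x)f\|_{s+\theta-1}\le C_\theta|x|^{-\theta}\E^{-3|x|/2}\|f\|_s.
\end{equation}
Consequently, $\cN$ is bounded from $L^p_u(\cH_s)$ to $L^p_u(\cH_{s+\theta})$ for $1\le p\le\infty$ and from $C_b(\cH_s)$ to $C_b(\cH_{s+\theta})$, and $\pa\cN$ is bounded from $C_b(\cH_s)$ to $C_b(\cH_{s+\theta-1})$.
\item For $F\in L^1_u(\cH_s)$, the function $Z=\cN F$ is the only tempered distribution with $PZ=3F_x$.
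\end{enumerate}
\end{lemma}

\begin{proof}
(i). The symbols of $\Gamma(x)$ and $\Gamma'(x)$ are bounded by $3\E^{-\beta|x|}$ and $C\beta\E^{-\beta|x|}$, respectively. Moreover, $\beta\ge2$ and $\beta$ is comparable to $(4+3k^2)^{1/2}$. Thus \eqref{kernel} follows from $\beta^\theta\E^{-\beta|x|/4}\le C|x|^{-\theta}$. The mapping properties follow from Minkowski's inequality and $\pa\cN F=3F+\Gamma'*F$.

(ii). For fixed $\omega$, the operator $P$ has characteristic roots $-\I k/2\pm\beta$ and fundamental solution $-(2\beta)^{-1}\E^{-\I kx/2-\beta|x|}$. The symbol of $\Gamma$ is three times the derivative of this function, so $P\cN F=3F_x$. The full symbol of $P$ is $-(\xi^2+k\xi+k^2+4)\le-4$, and it is smooth with polynomially bounded derivatives. Hence $P$ is injective on $\mathcal S'(\R^2)$.
\end{proof}

\section{The direct problem}\label{sec:dir}

We begin with the polynomial conservation laws (\cite{KMGZ,MGK}). For every $n\ge0$, smooth functions satisfying \eqref{eq} obey $\pa_t\rho_n=\pa J_n$ with
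\begin{equation}\label{cons}
\rho_n=(\pa^nq)^2+P_n,\qquad J_n=4(\pa^nq)^2+(\pa^{n+1}q)^2-2\,\pa^nq\,\pa^{n+2}q+R_n.
\end{equation}
Here $P_0=0$ and $R_0=4q^3$. In general $P_n$ is a polynomial in $q,\dots,\pa^{n-1}q$ containing only terms of degree at least three, and $R_n$ is a linear combination of monomials
\begin{equation}\label{mono}
\pa^{a_1}q\cdots\pa^{a_d}q,\qquad d\ge3,\quad n+1\ge a_1\ge\dots\ge a_d,\quad \sum_i a_i\le2n+6-2d.
\end{equation}
Indeed, the last inequality comes from scaling, and $a_1\le n+1$ holds because the terms of degree at least three in $\pa_t\rho_n$ involve at most $n+2$ derivatives of $q$. For a solution $q$ and a smooth $\varphi$ with bounded derivatives of all orders $\ge0$, integration by parts gives Kato's identity \cite{Ka}
\begin{equation}\label{kato}
\frac{d}{dt}\int\varphi\rho_n\,dx=-\int\varphi'\bigl(3(\pa^{n+1}q)^2+4(\pa^nq)^2+R_n\bigr)dx+\int\varphi'''(\pa^nq)^2dx.
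\end{equation}

The size of a solution near the gauge will be measured by
\[
\cE(q)=\int_\R\int_{-1}^1(q^2+q_x^2)\,dx\,dt.
\]

\begin{lemma}\label{lem:E}
Let $q$ be a solution with $\cE(q)<\infty$. Then $g\in H^\infty$ and
\[
\|g\|_1^2\le C\,\cE(q)^{2/3}\bigl(1+\cE(q)\bigr)^{1/3},
\]
where $C$ depends only on a bound for $\|u_0\|_{H^3}$.
\end{lemma}

\begin{proof}
For $n\geq1$ let $I_n=\{|x|\le\frac12+2^{-n}\}$ and $\cE_n=\int_\R\int_{I_n}\sum_{a\le n}(\pa^aq)^2\,dx\,dt$, so that $\cE_1=\cE(q)$. In \eqref{mono} we have $a_2\le n$ and $a_3\le n-1$. Therefore
\[
|R_n|\le(\pa^{n+1}q)^2+C\sum_{a\le n}(\pa^aq)^2,
\]
with $C$ depending on $\|u_0\|_{H^n}$. Take $\varphi'=\chi^2$ in \eqref{kato}, where $\chi$ is supported in $I_n$ and equals one on $I_{n+1}$, and integrate in $t$. Since $\int\varphi\rho_n\,dx$ is bounded, we obtain $\cE_{n+1}\le C(1+\cE_n)$, again with $C$ depending on $\|u_0\|_{H^n}$.

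By the Sobolev inequality in $x$, we have $\|\pa^aq(0)\|_0^2\le C\cE_{a+1}$ for all $a$. The equation expresses $\pa_t^jq$ as a polynomial without constant term in the bounded functions $\pa^aq$. Hence $g\in H^\infty$. In particular, $\|g\|_{L^2}^2\le C\cE_1$ and $\|g\|_{H^1}^2\le C\cE_4\le C(1+\cE_1)$, and the claim follows by interpolation.
\end{proof}

Next, set $w(x)=\sech^2(x/2)$ and $\varphi(x)=\int_{-\infty}^xw(y)\,dy$. Then $0<\varphi<4$ and $|w''|\le w$, so \eqref{kato} with $n=0$ yields
\begin{equation}\label{virial}
\frac{d}{dt}\int\varphi q^2dx\le-3\int w\,(q^2+q_x^2)\,dx+4\int w|q|^3dx.
\end{equation}

\begin{theorem}[necessary conditions for small signals]\label{thm:dir}
There are constants $\delta_0,C>0$ such that every solution with $\mu:=\|u_0\|_{L^2}\le\delta_0$ has the following properties.
\begin{enumerate}[\bf I.]
\item Its signal belongs to $H^\infty$.
\item $q\in C_b(\cH_1)$ and $\sup_x\|q(x)\|_1\le C\mu$.
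\item It satisfies
\begin{equation}\label{side}
q_x=\I Kq+\cN(q^2).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Abbreviate $e(t)=\int w\,(q^2+q_x^2)\,dx$. Since $|w'|\le w$, the Sobolev inequality gives $\sup_xwq^2\le Ce(t)$. Hence
\[
\int w|q|^3dx\le C\mu\,e(t),\qquad\int wq^4dx\le C\mu^2e(t).
\]
For small $\mu$, \eqref{virial} now implies $\int_\R e(t)\,dt\le C\mu^2$. Thus $\cE(q)<\infty$, and \textbf{I} follows from Lemma~\ref{lem:E}.

The same estimates hold for all translates of $w$. So $q$, $q_x$, and $q^2$ belong to $L^2_u(\cH_0)$, with norms at most $C\mu$. By \eqref{eq} and \eqref{factor} we have $P(q_x-\I Kq)=3(q^2)_x$, and Lemma~\ref{lem:N}~(ii) gives \textbf{III}.

It remains to prove \textbf{II}; all norms below are $O(\mu)$. By Lemma~\ref{lem:N}~(i), $\I Kq=q_x-\cN(q^2)\in L^2_u(\cH_0)$, that is, $q\in L^2_u(\cH_1)$. Then $q^2\in L^1_u(\cH_{1/3})$ by \eqref{prod2}, and hence $\cN(q^2)\in L^1_u(\cH_1)$. By \eqref{side}, both $\E^{-\I Kx}q(x)$ and its derivative lie in $L^1_u(\cH_1)$. This function therefore belongs to $C_b(\cH_1)$, and so does $q$, because $\E^{\I Kx}$ is a unitary group on $\cH_1$.
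\end{proof}

\section{The sideways equation}\label{sec:side}

We now regard \eqref{side} as an evolution equation in $x$. It is nonlocal in $x$, but it is of first order, so the signal is the only datum it requires.

\begin{lemma}\label{lem:side}
There is a $\delta>0$ such that for every $g\in\cH_1$ with $\|g\|_1\le\delta/2$, equation \eqref{side} has a unique solution $q\in C_b(\cH_1)$ with $q(0)=g$ and $\sup_x\|q(x)\|_1\le\delta$. It satisfies \eqref{eq} in the sense of distributions, and
\begin{equation}\label{sidebound}
\|q(x)\|_1+\|q_x(x)\|_0+\|q_{xx}(x)\|_{-1}\le C\|g\|_1,\qquad x\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ be a Lipschitz function with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and set $\Phi(f)=\chi(\|f\|_1/\delta)f^2$. By \eqref{prod2}, the map $\Phi\colon\cH_1\to\cH_{1/3}$ is bounded by $C\delta^2$ and has Lipschitz constant $C\delta$. Consider
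\begin{equation}\label{duhamel}
q(x)=\E^{\I Kx}g+\int_0^x\E^{\I K(x-y)}\bigl(\cN\Phi(q)\bigr)(y)\,dy
\end{equation}
in the space of continuous functions $\R\to\cH_1$ with finite norm $\sup_x\E^{-|x|}\|q(x)\|_1$. By \eqref{kernel} with $\theta=\frac23$, the right-hand side has Lipschitz constant $C\delta$. Hence \eqref{duhamel} has a unique solution for small $\delta$. Every solution of \eqref{side} of the kind described in the lemma solves \eqref{duhamel}, which proves uniqueness. For existence we have to show that the cut-off is never active.

Put $Z=\cN\Phi(q)$ and $B=\sup_x\|\Phi(q(x))\|_{1/3}$. By Lemma~\ref{lem:N} we have $\|Z(x)\|_1+\|Z_x(x)\|_0\le CB$, and
\begin{equation}\label{derivs}
q_x=\I Kq+Z,\qquad q_{xx}=-K^2q+\I KZ+Z_x,\qquad q_{xxx}-4q_x+q_t=3\Phi(q)_x.
\end{equation}
In particular, $q_x$ and $q_{xx}$ are continuous with values in $\cH_0$ and $\cH_{-1}$, respectively. Introduce the total flux of mass through the point $x$,
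\[
\cJ(x)=4\|q\|_0^2+\|q_x\|_0^2-2\langle q,q_{xx}\rangle+4\int_\R q^3dt,
\]
where the bracket is the $L^2$ pairing in $t$. Inserting \eqref{derivs} we find
\begin{equation}\label{coercive}
\bigl|\cJ(x)-\|q(x)\|_1^2\bigr|\le C\bigl(B\|q(x)\|_1+B^2+\|q(x)\|_1^3\bigr).
\end{equation}

Let $I$ be the largest interval containing $0$ on which $\|q(x)\|_1\le\delta$. We claim that $\cJ$ is constant on $I$. On this interval $\Phi(q)_x=2qq_x$ is continuous with values in $L^{3/2}$. Let $\Pi$ be the projection onto the frequencies $|\omega|\le m$. Then $\Pi q\in C^3(I;L^2)$, and since $\langle\Pi q,\Pi q_t\rangle=0$,
\[
\frac{d}{dx}\bigl(4\|\Pi q\|_0^2+\|\Pi q_x\|_0^2-2\langle\Pi q,\Pi q_{xx}\rangle\bigr)=-12\int_\R(\Pi q)\,qq_x\,dt.
\]
As $m\to\infty$, we have $\Pi q\to q$ in $\cH_1\subset L^3$ locally uniformly in $x$. So the right-hand side tends to $-4\frac{d}{dx}\int q^3dt$, and the claim follows.

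Since $B\le C\delta^2$, \eqref{coercive} shows $\|q(x)\|_1^2\le\|g\|_1^2+C\delta^3\le\delta^2/2$ on $I$, provided $\delta$ is small. By continuity $I=\R$. Thus $\Phi(q)=q^2$, and $q$ satisfies \eqref{side} and \eqref{eq}. Finally, with $M=\sup_x\|q(x)\|_1\le\delta$ we have $B\le CM^2$, and \eqref{coercive} gives $M^2\le\|g\|_1^2+CM^3$. Hence $M\le2\|g\|_1$, and \eqref{sidebound} follows from \eqref{derivs}.
\end{proof}

Smoothness of the signal is inherited uniformly in $x$. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:reg}
If in addition $g\in H^\infty$, then $\pa^aq\in C_b(\cH_s)$ for all $a\ge0$ and $s\in\R$.
\end{lemma}

\section{The inverse problem for small signals}\label{sec:inv}

So far we know that the function $q$ from Lemma~\ref{lem:side} is square integrable in $t$. We still have to show that it is square integrable in $x$.

\begin{lemma}\label{lem:L2}
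Let $g\in H^\infty$ with $\|g\|_1\le\delta/2$. Then the function $q$ from Lemma~\ref{lem:side} is a solution in the sense of Section~\ref{sec:lin}, and $\|q(\,\cdot\,,0)\|_{L^2}\le C\|g\|_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reg}, $q$ is smooth, all its derivatives are bounded, and they tend to zero as $t\to-\infty$, locally uniformly in $x$. Integrating $\pa_t\rho_n=\pa J_n$ therefore gives
\begin{equation}\label{flux}
\int_{-X}^X\rho_n(x,t)\,dx=\int_{-\infty}^t\bigl(J_n(X,t')-J_n(-X,t')\bigr)dt'.
\end{equation}
Again by Lemma~\ref{lem:reg}, the right-hand side is bounded uniformly in $X$ and $t$. Since $|P_n|\le C\sum_{a<n}(\pa^aq)^2$, induction on $n$ shows $\sup_t\|q(\,\cdot\,,t)\|_{H^n}<\infty$ for every $n$. Together with \eqref{eq} this implies $q\in C^\infty(\R_t;H^\infty)$.

For $n=0$ the right-hand side of \eqref{flux} is at most $C\|g\|_1^2$ by \eqref{sidebound}. Here the only term which needs comment is
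\[
\Bigl|\int_{-\infty}^tqq_{xx}\,dt'\Bigr|\le\|1_{(-\infty,t]}q\|_1\|q_{xx}\|_{-1}\le C\|q\|_1\|q_{xx}\|_{-1}.\qedhere
\]
\end{proof}

\begin{theorem}[solvability and uniqueness for small signals]\label{thm:small}
There are constants $\delta_1,\delta_2,C>0$ with the following properties.
\begin{enumerate}[\rm(i)]
\item If $\|u_0\|_{L^2}\le\delta_1$, then the signal belongs to $H^\infty$ and
\[
C^{-1}\|u_0\|_{L^2}\le\|g\|_1\le C\|u_0\|_{L^2}.
\]
Two such solutions with the same signal coincide.
\item Every $g\in H^\infty$ with $\|g\|_1\le\delta_2$ is the signal of exactly one solution with $\|u_0\|_{L^2}\le\delta_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\delta_1\le\delta_0$ so small that the bound in Theorem~\ref{thm:dir}~\textbf{II} is at most $\delta/2$. A solution with $\|u_0\|_{L^2}\le\delta_1$ then coincides with the function which Lemma~\ref{lem:side} assigns to its signal. This proves uniqueness, and the two inequalities follow from Lemma~\ref{lem:L2} and Theorem~\ref{thm:dir}. For (ii), choose $\delta_2\le\delta/2$ so small that the bound in Lemma~\ref{lem:L2} is at most $\delta_1$.
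\end{proof}

\section{Non-uniqueness near multi-solitons}\label{sec:non}

For reflectionless scattering data with eigenvalues $-\kappa_1^2,\dots,-\kappa_{2N}^2$, the Gel'fand--Levitan--Marchenko equation reduces to a linear system and yields the $2N$-soliton (\cite{GGKM,M}). After expanding the Cauchy determinant, it reads in our moving frame
\begin{gather}\label{soliton}
U=-2\pa^2\log\tau,\qquad\tau=\sum_{S\subseteq\{1,\dots,2N\}}\tau_S,\\ \nonumber
\tau_S=\prod_{j\in S}c_j\E^{-2\kappa_jx+\nu_jt}\prod_{\substack{i,j\in S\\ i<j}}\Bigl(\frac{\kappa_i-\kappa_j}{\kappa_i+\kappa_j}\Bigr)^2,\qquad\nu_j=8\kappa_j(\kappa_j^2-1),
\end{gather}
with arbitrary constants $c_j>0$. Set $Q_j(x)=-2\kappa_j^2\sech^2(\kappa_jx)$ and $s_j=4(\kappa_j^2-1)$. It is well known that for suitable phases $y_j^\pm$,
\begin{equation}\label{resol}
\Bigl\|U(\,\cdot\,,t)-\sum_jQ_j(\,\cdot\,-s_jt-y_j^\pm)\Bigr\|_{H^1}\to0,\qquad t\to\pm\infty.
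\end{equation}
In particular, the mass of $U$ is $\frac{16}{3}\sum_j\kappa_j^3$. We choose
\begin{equation}\label{choice}
\kappa_j=1+\eps\bigl(j-N-\tfrac12\bigr),\qquad c_j=\eps^{1-2N},
\end{equation}
with $\eps>0$ small, and denote the resulting solution by $U_\eps$. Thus $N$ of the solitons are slightly slower than the gauge and $N$ are slightly faster.

\begin{lemma}\label{lem:sol}
There is a constant $C$, depending only on $N$, such that for all small $\eps$,
\[
\|U_\eps(\,\cdot\,,0)\|_{L^2}^2\ge\tfrac{32}{3}N,\qquad\|U_\eps(\,\cdot\,,0)\|_{H^3}\le C,\qquad\cE(U_\eps)\le C\eps.
\]
\end{lemma}

\begin{proof}
The first inequality holds since the $\kappa_j$ have mean one. Give each set $S$ the probability $\tau_S/\tau$ and consider the random variable $\xi_S=-2\sum_{j\in S}\kappa_j$. Then $\pa^a\log\tau$ is its $a$-th cumulant, and $-U_\eps/2$ is its variance. As $\xi_S$ is bounded, every higher cumulant is bounded by a multiple of the variance. Hence
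\begin{equation}\label{cumulant}
|\pa^aU_\eps|\le C_a|U_\eps|,
\end{equation}
which gives the bound in $H^3$.

Now let $|x|\le1$. If $S$ has $n$ elements, then $\tau_S$ is comparable, uniformly in $\eps$ and $t$, to
\[
\eps^{(1-2N)n+n(n-1)}\exp\Bigl(t\sum_{j\in S}\nu_j\Bigr)=\eps^{(n-N)^2-N^2}\exp\Bigl(t\sum_{j\in S}\nu_j\Bigr).
\]
For small $\eps$ we have $\nu_j\ge4\eps$ if $j>N$ and $\nu_j\le-4\eps$ if $j\le N$. Put $S_*=\{j>N\}$ for $t\ge0$ and $S_*=\{j\le N\}$ for $t<0$. Then
\[
\frac{\tau_S}{\tau}\le\frac{\tau_S}{\tau_{S_*}}\le C\eps^{(n-N)^2}\E^{-4\eps|t|},\qquad S\ne S_*.
\]
Moreover, $|\xi_S-\xi_{S_*}|\le C\eps$ if $n=N$. Consequently,
\[
|U_\eps|\le2\sum_S\frac{\tau_S}{\tau}(\xi_S-\xi_{S_*})^2\le C\eps\,\E^{-4\eps|t|},\qquad|x|\le1.
\]
By \eqref{cumulant} the same bound holds for $\pa U_\eps$, and integration gives $\cE(U_\eps)\le C\eps$.
\end{proof}

To pass from $U_\eps$ to nearby solutions we use the stability theorem of Martel, Merle, and Tsai \cite[Theorem~1~(i) and Lemma~1]{MMT}. In our notation it says the following. Fix $0<\kappa_1<\dots<\kappa_{2N}$. For every $\alpha>0$ there are $\alpha',L>0$ such that if a solution satisfies
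\[
\Bigl\|q(\,\cdot\,,T)-\sum_jQ_j(\,\cdot\,-y_j)\Bigr\|_{H^1}\le\alpha',\qquad y_{j+1}-y_j\ge L,
\]
then there are $C^1$ functions $x_j$ with $|x_j(T)-y_j|\le1$ and
\begin{equation}\label{mmt}
\Bigl\|q(\,\cdot\,,t)-\sum_jQ_j(\,\cdot\,-x_j(t))\Bigr\|_{H^1}\le\alpha,\qquad|\dot x_j(t)-s_j|\le\alpha,\qquad t\ge T.
\end{equation}

\begin{lemma}\label{lem:open}
Fix a small $\eps>0$. Every solution $q$ for which $q(\,\cdot\,,0)$ is sufficiently close to $U_\eps(\,\cdot\,,0)$ in $H^3$ satisfies $\cE(q)\le\cE(U_\eps)+\eps$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $\eps$, but not on $\alpha$ or $T$. Note that $s_j\ge3\eps$ for $j>N$, $s_j\le-3\eps$ for $j\le N$, and $s_{j+1}-s_j\ge7\eps$. Let $\alpha\le\min(\eps,\frac18)$ and let $T$ be large, depending on $\alpha$. By \eqref{resol} and continuous dependence on the data, \eqref{mmt} holds for all $q$ starting in some neighborhood of $U_\eps(\,\cdot\,,0)$, which depends on $\alpha$ and $T$. For $t\ge T$ we then have
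\begin{equation}\label{apart}
x_N(t)\le-\eps t,\qquad x_{N+1}(t)\ge\eps t,\qquad x_{j+1}(t)-x_j(t)\ge\eps t.
\end{equation}
Hence $|q|\le\frac14$ for $|x|\le\eps t/2$, while $w\le4\E^{-\eps t/2}$ for all other $x$. Inequality \eqref{virial} becomes
\[
\frac{d}{dt}\int\varphi q^2dx\le-2\int w\,(q^2+q_x^2)\,dx+C\E^{-\eps t/2},\qquad t\ge T.
\]
On the other hand, by \eqref{mmt} and \eqref{apart},
\[
\int\varphi q^2dx=4\sum_{j>N}\|Q_j\|_{L^2}^2+O(\alpha)+o(1),
\]
where $o(1)\to0$ as $T\to\infty$, uniformly in $t\ge T$. So the contribution of $t\ge T$ to $\cE(q)$ is $O(\alpha)+o(1)$. It is at most $\eps/3$ once $\alpha$ is small and $T$ is large.

The contribution of $t\le-T$ is treated in the same way, since \eqref{eq} is invariant under $(x,t)\mapsto(-x,-t)$. Having fixed $T$, we shrink the neighborhood once more. By continuous dependence, the contribution of $|t|\le T$ is then at most $\cE(U_\eps)+\eps/3$.
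\end{proof}

Combining these lemmas with the solution of the inverse problem for small signals, we arrive at our main result.

\begin{theorem}[non-uniqueness]\label{thm:main}
Let $N\ge1$ and $0<\eta<1$. There are a $2N$-soliton $U$ and a number $r>0$ with the following property. If $u$ is a solution of \eqref{kdv} with $\|u_0-U(\,\cdot\,,0)\|_{H^3}<r$, then $\|u_0\|_{L^2}^2\ge10N$, and there is a second solution $\tilde u$ such that
\[
\|\tilde u(\,\cdot\,,0)\|_{L^2}\le\eta\qquad\text{and}\qquad\tilde u(4t,t)=u(4t,t)\quad\text{for all }t\in\R.
\]
\end{theorem}

\begin{proof}
Take $U=U_\eps$, and let $r\le1$ be so small that Lemma~\ref{lem:open} applies and $\|u_0\|^2_{L^2}\ge10N$. By Lemmas~\ref{lem:sol} and~\ref{lem:open} we have $\|u_0\|_{H^3}\le C$ and $\cE(q)\le C\eps$, where $C$ depends only on $N$. Lemma~\ref{lem:E} shows that the signal $g$ of $u$ lies in $H^\infty$ and satisfies $\|g\|_1\le C\eps^{1/3}$. If $\eps$ is small, Theorem~\ref{thm:small} provides a solution $\tilde u$ with the same signal and with $\|\tilde u(\,\cdot\,,0)\|_{L^2}\le C\eps^{1/3}\le\eta$.
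\end{proof}

\begin{corollary}
For no $v>0$ does the signal \eqref{signal} determine the solution, its mass, or the bottom of the spectrum of $-\frac{d^2}{dx^2}+u_0$. Moreover, there are solutions of arbitrarily large mass with arbitrarily small $\|g\|_{H^{1/3}}$.
\end{corollary}

\begin{proof}
By scaling we may assume $v=4$. Apply Theorem~\ref{thm:main} and its proof with $u_0=U(\,\cdot\,,0)$ and $\eta$ small. The operator with potential $u_0$ has the eigenvalue $-\kappa_{2N}^2<-1$. The operator with potential $\tilde u(\,\cdot\,,0)$ is bounded below by $-C\eta^{4/3}$, by the Sobolev inequality.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:reg}}\label{app}

Throughout, $q$ is the function from Lemma~\ref{lem:side}, $g\in H^\infty$, and $Z=\cN(q^2)$.

We first show that $q$ is smooth. Suppose that $q\colon\R\to\cH_s$ is continuous and polynomially bounded for some $s\ge1$. By \eqref{prod2} and \eqref{kernel} with $\theta=\frac56$, the same is true of $Z\colon\R\to\cH_{s+1/6}$. By \eqref{duhamel} it is then true of $q\colon\R\to\cH_{s+1/6}$. Hence it holds for all $s$, and \eqref{derivs} gives $q\in C^\infty(\R_x;H^\infty)$. In particular, the conservation laws \eqref{cons} are valid, and
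\begin{equation}\label{Jn}
\int_\R J_n(x,t)\,dt\quad\text{is independent of }x.
\end{equation}

It remains to obtain bounds which are uniform in $x$. Write $\cB_s=C_b(\cH_s)$. We know $q\in\cB_1$. Assuming $q\in\cB_n$ for some integer $n\ge1$, we will show that $\pa^aq\in\cB_{n-a}$ for $a\le n$ and that $q\in\cB_{n+1}$. This implies the lemma.

By \eqref{side},
\begin{equation}\label{ra}
\pa^aq=(\I K)^aq+r_a,\qquad r_a=\sum_{j=0}^{a-1}(\I K)^{a-1-j}\pa^jZ.
\end{equation}
We claim that
\begin{equation}\label{Zj}
\pa^jZ\in\cB_{n-j},\qquad0\le j\le n+1.
\end{equation}
For $j=0,1$ this follows from $q^2\in\cB_{n-2/3}$ and Lemma~\ref{lem:N}~(i). For $j\ge2$ we argue by induction, using $PZ=3(q^2)_x$ in the form
\[
\pa^jZ=-\I K\pa^{j-1}Z+(K^2+4)\pa^{j-2}Z+3\pa^{j-1}(q^2).
\]
The first two terms lie in $\cB_{n-j}$ by the induction hypothesis, which together with \eqref{ra} also gives $\pa^bq\in\cB_{n-b}$ for $b\le j-1$. The last term is a sum of products $\pa^{b_1}q\,\pa^{b_2}q$ with $b_1+b_2=j-1\le n$. These lie in $\cB_{n-j}$ by \eqref{prod} with $s_i=n-b_i$. This proves \eqref{Zj}, and consequently
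\begin{equation}\label{rabound}
r_a\in\cB_{n+1-a},\qquad\pa^aq\in\cB_{n-a},\qquad1\le a\le n+2.
\end{equation}

Now fix $x$ and set $A=\|K^{n+1}q(x)\|_0$. All constants below are independent of $x$. From \eqref{ra} and \eqref{rabound} we get $\|\pa^{n+1}q\|_0+\|\pa^nq\|_1\le C(1+A)$ and
\[
\|\pa^{n+1}q\|_0^2-2\langle\pa^nq,\pa^{n+2}q\rangle\ge3A^2-C(1+A).
\]
Next we show $\int|R_n|\,dt\le C(1+A)$. By \eqref{rabound}, $\pa^aq$ is bounded in $L^2$ for $a\le n$, in $L^4\cap L^6$ for $a\le n-1$, and in $L^\infty$ for $a\le n-2$. In a monomial \eqref{mono} we estimate the first factor in $L^2$ and distinguish three cases.
\begin{itemize}
\item If $d=3$ and $a_2\le n-1$, then the first factor contributes $C(1+A)$, and the other two are bounded in $L^4$.
\item If $d=3$ and $a_2=n$, then the monomial is $(\pa^nq)^2q$. The first factor is bounded in $L^2$, the second contributes $C(1+A)$ in $L^4$, and the third is bounded in $L^4$.
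\item If $d\ge4$, then $\sum a_i\le2n-2$, so $a_2\le n-1$. The first factor contributes $C(1+A)$, and the next three are bounded in $L^6$. If there are further factors, then $\sum a_i\le2n-4$. Their orders are thus at most $n-2$, and they are bounded in $L^\infty$.
\end{itemize}
Inserting these estimates into \eqref{cons} and using \eqref{Jn}, we obtain
\[
3A^2\le\int_\R J_n(0,t)\,dt+C(1+A).
\]
Hence $A$ is bounded uniformly in $x$, that is, $q\in\cB_{n+1}$. \qed

\end{document}
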